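\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UB}{\mathbf{UB}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
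\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\car}{char}
\numberwithin{equation}{section}

\begin{document}
\title[A Hodge index criterion for uniform boundedness]{A Hodge index criterion for uniform boundedness of semistable pure sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an arbitrary projective manifold, in any characteristic, we determine the largest open set of ample classes on which semistable pure sheaves of dimension $3$ are uniformly bounded. It is described by a Hodge index inequality. For pure sheaves of any dimension we prove uniform boundedness on an open set containing all products of real ample divisor classes. From dimension $4$ on, boundedness depends on the characteristic: we give a class on a Grassmannian for which it holds in characteristic zero and fails in every positive characteristic.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
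\tableofcontents

\section{Introduction}

Wall-crossing for moduli of sheaves rests on a finiteness statement: the sheaves of a given numerical type which are semistable for some parameter in a compact set should form a bounded family. Pavel, Ross and Toma \cite{PRT1} proved this for all compact parameter sets when the sheaves are pure of dimension two, and for special parameter sets in higher dimension. Here we find the range of its validity in dimension three, and show how the picture changes beyond.

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field $k$, let $h$ be a very ample class and let $2\le d\le n$. Write $N^j(X)$ for the space of real numerical classes of codimension $j$ and $\Amp^j(X)$ for the interior of its nef cone. For $\delta\in N^j(X)$ put $\deg_\delta(E)=\int_X\ch(E)\,\delta\,\td(X)$. Given $(\beta,\alpha)\in\Amp^d(X)\times\Amp^{d-1}(X)$, a pure $d$-dimensional sheaf is \emph{$(\beta,\alpha)$-semistable} if none of its pure $d$-dimensional quotients has smaller slope $\deg_\alpha/\deg_\beta$.

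\begin{Def}[Uniform boundedness \cite{PRT1}]
Let $\gamma$ be a numerical class of $d$-dimensional sheaves and let $K\subset\Amp^d(X)\times\Amp^{d-1}(X)$ be compact. Then $\UB(K,\gamma)$ asserts that the sheaves of class $\gamma$ which are $(\beta,\alpha)$-semistable for some $(\beta,\alpha)\in K$ form a bounded family.
\end{Def}

The criterion involves only intersection numbers of divisors.

\begin{Def}[Hodge pairs]\label{def:Hodge}
A \emph{test variety} is a morphism $f:Y\to X$ from an integral projective variety of dimension $d$ which is generically finite onto its image. A class $\alpha\in\Amp^{d-1}(X)$ and a non-zero nef class $\eta\in N^{d-2}(X)$ form a \emph{Hodge pair} if for every test variety and every $L\in N^1(Y)_\R$
\begin{equation}\label{eq:Hodge}
L\cdot f^*\alpha=0\quad\Longrightarrow\quad L^2\cdot f^*\eta\le0 .
\end{equation}
We let $\cH^{d-1}(X)\subset\Amp^{d-1}(X)$ be the set of those $\alpha$ which occur in some Hodge pair.
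\end{Def}

\begin{thm}[= Theorem \ref{thm:criterion}, The criterion]\label{thm:A}
Suppose that $d=3$, or that $\dim N^{d-2}(X)=1$. For an open set $U\subset\Amp^{d-1}(X)$ the following are equivalent.
\begin{enumerate}
\item $\UB(K,\gamma)$ holds for all compact $K\subset\Amp^d(X)\times U$ and all $\gamma$.
\item $\UB(\{(h^d,\alpha)\},\gamma)$ holds for all rational $\alpha\in U$ and all $\gamma$.
\item $U\subset\cH^{d-1}(X)$.
\end{enumerate}
\end{thm}

There is no assumption on the characteristic. The set $\cH^{d-1}(X)$ is closed in $\Amp^{d-1}(X)$. Under the hypothesis of the theorem, uniform boundedness holds on its interior, and the proof shows that boundedness fails for some $\gamma$ at every rational class of its complement. For $d=2$ condition (3) is the Hodge Index Theorem, and one recovers \cite[Theorem 1.3]{PRT1}.

For arbitrary $d$ we have the following. By a \emph{complete intersection class} we mean a positive multiple of a product of real ample divisor classes.

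\begin{thm}[$\subset$ Corollary \ref{cor:anyd}, Pure sheaves of any dimension]\label{thm:B}
Let $\cC^{d-1}(X)$ be the union, over all complete intersection classes $\eta\in N^{d-2}(X)$, of the interiors of the sets $\{\alpha\mid(\alpha,\eta)\text{ is a Hodge pair}\}$. This open set contains every complete intersection class of codimension $d-1$. In any characteristic, $\UB(K,\gamma)$ holds for all compact $K\subset\Amp^d(X)\times\cC^{d-1}(X)$ and all $\gamma$.
\end{thm}

One would like to have Theorem \ref{thm:A} for every $d$. This is false, and no condition on intersection numbers of classes on $X$ can replace (3) in all characteristics.

\begin{thm}[= Theorem \ref{thm:Grass}, Dependence on the characteristic]\label{thm:C}
Let $d\ge4$ and let $X$ be the Grassmannian of rank $d-1$ quotients of $k^{2d-1}$. There is a rational combination $\alpha\in\Amp^{d-1}(X)$ of Schubert classes, with coefficients independent of $k$, such that:
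\begin{enumerate}
\item $\alpha$ lies in the interior of $\cH^{d-1}(X)$;
\item if $\car(k)=0$, then $\alpha$ has a neighbourhood $U$ such that $\UB(K,\gamma)$ holds for all compact $K\subset\Amp^d(X)\times U$ and all $\gamma$;
\item if $\car(k)>0$, then $\UB(\{(h^d,\alpha)\},\gamma)$ fails for some $\gamma$.
\end{enumerate}
\end{thm}

We do not decide what happens at individual boundary points of $\cH^{2}(X)$, nor whether Theorem \ref{thm:A} extends to all $d\ge4$ in characteristic zero. Consequences for threefolds and for moduli spaces are given in Section \ref{sec:appl}.

\subsection*{Comparison with Other Work}
For $\alpha=h^{d-1}$, boundedness in arbitrary characteristic is Langer's theorem \cite{La}. The closest earlier result is \cite[Theorem 1.4]{PRT1}. It assumes $\car(k)=0$ and treats $\alpha\in K_1h_1\cdots h_{d-2}$, with $K_1\subset\Amp^1(X)$ compact and the $h_i$ fixed and rational. Such sets have empty interior when $\dim N^{d-1}(X)>\dim N^1(X)$. Theorem \ref{thm:B} contains that result and settles the question, left open in \cite{PRT1}, of its validity in positive characteristic.

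For torsion-free sheaves, uniform boundedness was deduced from Bogomolov's inequality and the Hodge Index Theorem in \cite{MW,GT,GRT}. Corollary \ref{cor:threefold} shows that the cone $C^+(X)$ of \cite[Theorem 6.8]{GRT} is optimal on every threefold. Definition \ref{def:Hodge} is modelled on the Hodge--Riemann pairs of \cite{PRT2}. That paper proves, over $\mathbb C$, uniform boundedness of torsion-free sheaves along paths of Hodge--Riemann pairs which also satisfy Bogomolov's inequality, and in particular for Schur polynomials in K\"ahler classes. All of these are sufficient conditions.

We use the same two classical ingredients. The new point in Section \ref{sec:Bog} is a way to move a sheaf from its possibly non-normal support to a smooth alteration with controlled error. The norms in Section \ref{sec:prep} are of the kind used by Dang and Favre \cite[Section 3]{DF}. The characteristic zero part of Theorem \ref{thm:C} uses the Grauert--M\"ulich descent argument, as in \cite{Fl} and \cite[Section 4]{PRT1}.

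\section{Preparations}\label{sec:prep}

We write $N_j(X)=N^{n-j}(X)$, and call a class \emph{big} if it is interior to the pseudoeffective cone. Complete intersection classes are both ample and big \cite{FL}. Let $\theta(E)=\ch(E)\td(X)$, with components $\theta_j(E)\in N_j(X)$. Thus $\deg_\delta(E)=\delta\cdot\theta_j(E)$ for $\delta\in N^j(X)$, and $\theta(E(t))=e^{th}\theta(E)$. If $\dim E\le j$ then $\theta_j(E)$ is the class of the $j$-dimensional support cycle. The classes $\theta(E)$ lie in a lattice and determine the numerical type. We put $\mult(E)=\deg_{h^d}(E)$. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{Width}
For $E$ pure of dimension $d$ and $\alpha\in\Amp^{d-1}(X)$ we define
\[
w_\alpha(E)=\sup_{F\subset E}\ \max\{\deg_\alpha(F),\,-\deg_\alpha(E/F)\}.
\]
The following properties come directly from the additivity of $\deg_\alpha$ and its non-negativity on sheaves of dimension less than $d$.
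\begin{enumerate}
\item[(W1)] The width is subadditive in exact sequences of pure sheaves. It is unchanged on passing to a subsheaf with quotient of dimension at most $d-2$.
\item[(W2)] If there are injections $E(-b)\to E'\to E(b)$ with $b\ge0$, then $w_\alpha(E')\le w_\alpha(E)+2b\deg_{\alpha h}(E)$.
\item[(W3)] If $E$ is $(\beta,\alpha)$-semistable then $w_\alpha(E)\le|\deg_\alpha(E)|$.
\end{enumerate}
Langer's theorem \cite[Theorem 4.2]{La} says that pure sheaves with fixed Hilbert polynomial and bounded $w_{h^{d-1}}$ form a bounded family.

\begin{Def}
A compact set $K\subset\Amp^{d-1}(X)$ is \emph{bounding} if for every $d$-dimensional class $\gamma$ and every $a\in\R$ the pure sheaves $E$ of class $\gamma$ with $w_\alpha(E)\le a$ for some $\alpha\in K$ form a bounded family.
\end{Def}

By (W3), this implies $\UB(K_d\times K,\gamma)$ for every compact $K_d\subset\Amp^d(X)$. In the same way it implies that $K_d\times K$ is a bounded stability parameter set in the sense of \cite[Definition 2.3]{PRT1}.

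\subsection{Hodge pairs}
The \emph{degree} of a test variety $f:Y\to X$ is the $h$-degree of the reduced subvariety $f(Y)$. We call $f$ \emph{birational} if it is birational onto $f(Y)$. We omit $f^*$ from the notation, and write $\br{\,\cdot\,}$ for intersection numbers on $Y$ divided by $h^d\cdot f_*[Y]$. These do not change under pull-back to a generically finite cover of $Y$. For fixed $\delta\in\Amp^d(X)$ the number $\br\delta$ lies between two positive constants independent of $Y$.

Applying \eqref{eq:Hodge} to $L-th$ shows that, on a given $Y$, it is equivalent to
\begin{equation}\label{eq:Hodge2}
\br{L^2\eta}\le 2t\br{Lh\eta}-t^2\br{h^2\eta}\quad\text{for all $L$, where }t=\frac{\br{L\alpha}}{\br{h\alpha}} .
\end{equation}
This condition is closed in $(\alpha,\eta)$ and convex in $\eta$. Since $\eta$ can be normalised, $\cH^{d-1}(X)$ is closed in $\Amp^{d-1}(X)$. We also read off that if $(\alpha-sh\eta,\eta)$ is a Hodge pair for some $s>0$, then
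\begin{equation}\label{eq:gain}
\br{L\alpha}=0\quad\Longrightarrow\quad\br{L^2\eta}\le-c\br{Lh\eta}^2,
\end{equation}
with $c$ independent of $Y$ and $L$.

\begin{lem}\label{lem:birational}
If $\eta$ is a product of nef divisor classes and \eqref{eq:Hodge} holds on all birational test varieties, then it holds on all test varieties.
\end{lem}
\begin{proof}
By flattening \cite{RG} we may blow up $Y$ and assume that there is a finite flat map $g:Y\to Y_0$ onto a birational test variety. Let $M$ be the norm of $L$ divided by $\deg g$, and let $L'=L-g^*M$. Then $g_*L'=0$, so $L'$ is orthogonal to all classes pulled back from $Y_0$. Hence $\br{M\alpha}=\br{L\alpha}=0$ and $\br{L^2\eta}=\br{M^2\eta}+\br{L'^2\eta}$. The first term is non-positive by hypothesis. The Hodge Index Theorem gives $\br{L'^2\eta'}\le0$ for every complete intersection class $\eta'$ on $X$, and we let $\eta'$ tend to $\eta$.
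\end{proof}

Let $\eta\in N^{d-2}(X)$ be a complete intersection class and $A$ a nef divisor class with $\br{A^2\eta}>0$. Set
\[
q_{\eta,A}(L)=\frac{2\br{LA\eta}^2}{\br{A^2\eta}}-\br{L^2\eta},\qquad q=q_{h^{d-2},h}.
\]
By the Hodge Index Theorem $q_{\eta,A}$ is positive semidefinite and
\begin{equation}\label{eq:CS}
\br{LM\eta}^2\le q_{\eta,A}(L)\,q_{\eta,A}(M).
\end{equation}
Consequently, for a second such class $A'$,
\begin{equation}\label{eq:changeA}
q_{\eta,A'}\le\Big(1+\frac{2q_{\eta,A}(A')}{\br{A'^2\eta}}\Big)q_{\eta,A}.
\end{equation}

\begin{lem}\label{lem:compare}
The following hold with constants independent of the test variety and of $L$.
\begin{enumerate}
\item If $\eta$ is a complete intersection class and $A$ is ample, then $cq\le q_{\eta,A}\le Cq$.
\item For fixed norms on $N^*(X)$, and all $\delta\in N^{d-1}(X)$, $\delta'\in N^{d-2}(X)$,
\[
\br{L\delta}^2\le C\|\delta\|^2q(L),\qquad|\br{L^2\delta'}|\le C\|\delta'\|\,q(L).
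\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) In view of \eqref{eq:changeA} it suffices to change one factor of $\eta$. Write $\eta=\Omega B$ with $B$ ample, let $A$ be ample, and choose $t$ so that $A'=tB-A$ is ample. Put $u=q_{\eta,B}(L)$. By \eqref{eq:CS} we have $\br{LB\,\Omega A}^2=\br{LA\eta}^2\le Cu$. The Hodge Index Theorem for $\Omega A$ then gives $\br{L^2\Omega A}\le Cu$. Likewise $\br{L^2\Omega A'}\le Cu$. The sum of these two numbers is $t\br{L^2\eta}\ge-tu$. Hence $\br{L^2\Omega A}\ge-Cu$, and so $q_{\Omega A,B}(L)\le Cu$. The roles of $A$ and $B$ can be exchanged.

(2) For polynomials in divisor classes this follows from (1) and \eqref{eq:CS}. So far the smoothness of $X$ has not been used. Choose finitely many vector bundles whose Chern characters span $N^*(X)$. There is a finite surjection $\pi:W\to X$, with $W$ integral, on which they all acquire complete flags. Indeed, one cuts the fibre product of their flag bundles by successive general hypersurfaces of large degree, none of which contains a positive-dimensional component of a fibre. Now $\pi^*h$ is ample, and $\delta,\delta'$ pull back to polynomials in Cartier divisors. Apply the case already treated to a component of $Y\times_XW$ dominating $Y$.
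\end{proof}

For $r\le\infty$ we call a pair $(\alpha,\eta)\in\Amp^{d-1}(X)\times N^{d-2}(X)$ \emph{$r$-strict} if there is $c>0$ such that $\br{L\alpha}=0$ implies $\br{L^2\eta}\le-cq(L)$ on all test varieties of degree at most $r$.

\begin{lem}\label{lem:strict}
Being $r$-strict is an open condition. If $\eta$ is a complete intersection class, then $(\alpha,\eta)$ is $\infty$-strict in each of the following cases:
\begin{enumerate}
\item $\alpha=A\eta$ with $A$ an ample divisor class;
\item $(\alpha-sh\eta,\eta)$ is a Hodge pair for some $s>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(\alpha',\eta')$ be within $\varepsilon$ of an $r$-strict pair $(\alpha,\eta)$, and let $\br{L\alpha'}=0$. Write $L=L_0+th$ with $\br{L_0\alpha}=0$. Lemma \ref{lem:compare}(2) gives $|t|\le C\varepsilon q(L)^{1/2}$. It then shows that both $\br{L^2\eta'}-\br{L_0^2\eta}$ and $q(L)-q(L_0)$ are $O(\varepsilon)q(L)$. This proves openness.

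Now let $\br{L\alpha}=0$. In case (1) we have $q_{\eta,A}(L)=-\br{L^2\eta}$. In case (2) we have $q_{\eta,h}(L)\le-C\br{L^2\eta}$ by \eqref{eq:gain}. We conclude by Lemma \ref{lem:compare}(1).
\end{proof}

\section{A Bogomolov type inequality for pure sheaves}\label{sec:Bog}

We use Langer's form of Bogomolov's inequality \cite[Theorems 3.2 and 3.3]{La}. Let $Y'$ be smooth and projective of dimension $d$, and let $D_1,\dots,D_{d-1}$ be nef divisors with $D_1^2D_2\cdots D_{d-1}>0$. Let $A$ be a nef divisor with $T_{Y'}(A)$ globally generated. If $G$ is torsion-free of rank $\rho$ and slope semistable for $D_1\cdots D_{d-1}$, then $\Delta(G)=c_1(G)^2-2\rho\ch_2(G)$ satisfies
\begin{equation}\label{eq:Langer}
(D_1^2D_2\cdots D_{d-1})\,(\Delta(G)D_2\cdots D_{d-1})\ge-\Big(\frac{\rho(\rho-1)}{p-1}AD_1\cdots D_{d-1}\Big)^2
\end{equation}
in characteristic $p>0$. In characteristic zero the right hand side is replaced by $0$.

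\begin{thm}\label{thm:Bog}
Let $\eta$ be a product of $d-2$ rational ample divisor classes, let $r<\infty$, and let $(\alpha_0,\eta)$ be $r$-strict. Then $\alpha_0$ has a compact neighbourhood $K$ with the following property. For each $a$ there are $C,c>0$ such that
\[
\deg_\eta(E)\le C-c\,w_{h\eta}(E)^2
\]
for every pure $d$-dimensional $E$ with $\mult(E)\le r$ and $w_\alpha(E)\le a$ for some $\alpha\in K$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:strict} we can choose $K$ and $s>0$ so that $\alpha'=\alpha-sh\eta$ forms an $r$-strict pair with $\eta$ for all $\alpha\in K$. By \eqref{eq:Hodge2}, on test varieties of degree at most $r$ we then have
\begin{equation}\label{eq:Hodge3}
(h\alpha')(L^2\eta)\le2(L\alpha)(Lh\eta)-2s(Lh\eta)^2 .
\end{equation}
Below, ``bounded'' means bounded independently of $E$ and of $\alpha\in K$. Recall that the $d$-dimensional subvarieties of degree at most $r$ form a bounded family \cite[Lemme 2.4]{Gr}.

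\medskip\noindent\textbf{Step 1.} Reduction to integral support.

Choose $b$ such that $I_Y(b)$ is globally generated for all these subvarieties $Y$. Let $Y$ be an irreducible component of the support of $E$. If $I_YE\ne0$, some section of $I_Y(b)$ gives a non-zero map $E\to E(b)$. This map is not injective, being nilpotent at the generic point of $Y$. So its kernel $E'$ and image $E''$ are pure of smaller multiplicity. The sheaf $E''$ is a quotient of $E$ and a subsheaf of $E(b)$, so $w_\alpha(E'')$ is bounded. Then $\deg_\alpha(E')$ is bounded, and so is $w_\alpha(E')$, as $E'\subset E$.

Repeating this, we filter $E$ with at most $r$ factors of bounded $\alpha$-width, each torsion-free on a subvariety. By (W1) it suffices to treat the factors. So let $E$ be torsion-free on a subvariety $Y$ of degree at most $r$.

\medskip\noindent\textbf{Step 2.} Alterations.

We can choose for each such $Y$ a generically finite surjection $f:Y'\to Y$ so that the $Y'$, with their maps to $X$, are fibres of finitely many smooth projective families of varieties, and the sheaves $R^if_*\cO_{Y'}$ are bounded. To do so, apply de Jong's theorem \cite{dJ} to the geometric generic fibres of the family of all $Y$, spread out, and use generic base change and Noetherian induction.

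Put $\cB=f_*\cO_{Y'}$ and $N=\deg f$. Then $N$ is bounded, and the same spreading out gives integers $b,b'\ge1$, independent of $Y$, with the following properties. The sheaf $\cB(b)$ is globally generated, and there is an injection $\cO_Y(-b)^N\to\cB$ whose cokernel is killed by a non-zero $\sigma\in H^0(\cO_Y(b'))$.

\medskip\noindent\textbf{Step 3.} Passing to a $\cB$-module.

Let $M^+=(\cB\otimes_{\cO_Y}E)/\text{torsion}$. Let $M\cong E(-b)^N$ be the image of $\cO_Y(-b)^N\otimes E$ in $M^+$, and let $M^-$ be the image of $\sigma:M^+(-b')\to M^+$. Then $M^-\subset M\subset M^+$. We claim that there is a $\cB$-module $M'$ with
\begin{equation}\label{eq:Mprime}
M^-\subset M'\subset M^+,\qquad\deg_\eta(M')\ge\deg_\eta(M)-C.
\end{equation}

The $\cB$-module $T=M^+/M^-$ has dimension at most $d-1$, and $\deg_{h\eta}(T)$ is bounded. Consider, as an $\cO_X$-module, the maximal pure $(d-1)$-dimensional quotient of $T$ and its Harder--Narasimhan filtration for the slope $\deg_\eta/\deg_{h\eta}$. Let $T_{\ge t}\subset T$ be the preimage of the part with slopes at least $t$. Every subsheaf $T_1\subset T$ satisfies
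\[
\deg_\eta(T_1)-t\deg_{h\eta}(T_1)\le\deg_\eta(T_{\ge t})-t\deg_{h\eta}(T_{\ge t}).
\]
The sheaf $\cB\cdot T_{\ge t}$ is a quotient of a sum of copies of $T_{\ge t}(-b)$, so it is contained in $T_{\ge t-b}$. The number of slopes is bounded. Hence there is a bounded $t\ge0$ such that no slope lies in $[t-b,t)$. For this $t$ the sheaf $T_{\ge t}=T_{\ge t-b}$ is a $\cB$-module. Let $M'$ be its preimage in $M^+$. The displayed inequality for $T_1=M/M^-$ gives \eqref{eq:Mprime}.

There are injections $E(-b-b')^N\to M'\to E(b'-b)^N$. So $w_\alpha(M')$ is bounded by (W1) and (W2).

\medskip\noindent\textbf{Step 4.} Passing to $Y'$.

The variety $Z=\Spec_Y\cB$ is normal and $g:Y'\to Z$ is birational. View $M'$ as a sheaf on $Z$ and put $G=g^*M'/\text{torsion}$. Then $M'\subset g_*G$, with quotient of dimension at most $d-2$. Thus $w_\alpha(f_*G)$ is bounded and $\deg_\eta(f_*G)\ge\deg_\eta(M')$.

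For $i\ge1$, the $i$-th direct image of any coherent sheaf on $Y'$ has dimension at most $d-1-i$. Let $z\in Z$ be a point of codimension two. Over $\Spec\cO_{Z,z}$ the sheaf $G$ is globally generated. So we can choose $\rk G$ sections which form a basis at the generic point of each curve in $g^{-1}(z)$. The cokernel of the resulting map $\cO^{\rk G}\to G$ has support finite over $\Spec\cO_{Z,z}$. Hence $(R^1g_*\cO)_z^{\rk G}\to(R^1g_*G)_z$ is onto. It follows that $\deg_\eta(R^1f_*G)\le r\deg_\eta(R^1f_*\cO_{Y'})\le C$. Writing $Rf_*G$ for the alternating sum of the direct images, we obtain
\begin{equation}\label{eq:lower}
N\deg_\eta(E(-b))\le\deg_\eta(Rf_*G)+C.
\end{equation}

\medskip\noindent\textbf{Step 5.} The estimate on $Y'$.

Let $0=G_0\subset\dots\subset G_l=G$ be the Harder--Narasimhan filtration for $f^*(h\eta)$, with factors $Q_i$ of rank $r_i$. Put
\[
L_i=\frac{c_1(Q_i)}{r_i}-\frac{K_{Y'}}2,\qquad x_i=L_ih\eta,\qquad y_i=L_i\alpha,\qquad x=\max_i|x_i|.
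\]
The $x_i$ decrease. By Grothendieck--Riemann--Roch,
\[
S_j:=\sum_{i\le j}r_iy_i=\deg_\alpha(f_*G_j).
\]
Since $w_\alpha(f_*G)$ is bounded, $S_j\le C$ for all $j$ and $|S_l|\le C$. Summation by parts gives
\[
\sum_ir_ix_iy_i=\sum_{j<l}S_j(x_j-x_{j+1})+S_lx_l\le Cx.
\]
Again by Grothendieck--Riemann--Roch,
\[
\deg_\eta(Rf_*G)=\sum_i\Big(\frac{r_iL_i^2}2-\frac{\Delta(Q_i)}{2r_i}+r_i\Big(\td_2(Y')-\frac{K_{Y'}^2}8\Big)\Big)\eta .
\]
As $Y'$ lies in a bounded family, the last terms are bounded, and \eqref{eq:Langer} gives $\Delta(Q_i)\eta\ge-C$. The number $h\alpha'$ on $Y'$ lies between two positive constants. So \eqref{eq:Hodge3} yields
\begin{equation}\label{eq:upper}
\deg_\eta(Rf_*G)\le C(1+x)-cx^2 .
\end{equation}

It remains to compare $x$ with $w_{h\eta}(E)$. Given $F\subset E$, let $G_F\subset G$ be the saturated subsheaf whose generic stalk is spanned by that of $F$. Then $f_*G_F$ contains a copy of $F(-b-b')^N$ with the same generic stalk. Therefore
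\[
N\deg_{h\eta}(F)-C\le\deg_{h\eta}(f_*G_F)\le rx .
\]
Moreover $N\deg_{h\eta}(E)$ differs from $\deg_{h\eta}(f_*G)=\sum r_ix_i$ by a bounded amount. Hence $w_{h\eta}(E)\le C(1+x)$, and also $\deg_\eta(E)\le\deg_\eta(E(-b))+C(1+x)$. With \eqref{eq:lower} and \eqref{eq:upper} we get
\[
\deg_\eta(E)\le C(1+x)-cx^2\le C'-c'\,w_{h\eta}(E)^2.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:bounding}
Let $K\subset\Amp^{d-1}(X)$ be compact. Suppose that for every $\alpha\in K$ and every $r<\infty$ there is a complete intersection class $\eta$ such that $(\alpha,\eta)$ is $r$-strict. Then $K$ is bounding.
\end{cor}
\begin{proof}
Fix $\gamma$, of multiplicity $r$, and fix $a$. By compactness it suffices to treat a neighbourhood of one $\alpha_0\in K$. By Lemma \ref{lem:strict} we may take the factors of its partner $\eta$ to be rational. Since $\deg_\eta(E)$ is determined by $\gamma$, Theorem \ref{thm:Bog} bounds $w_{h\eta}(E)$.

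Let $\eta'$ be obtained from $\eta$ by replacing one factor $A$ by $h$. Then $h\eta=A\eta'$, so $(h\eta,\eta')$ is $\infty$-strict and Theorem \ref{thm:Bog} bounds $w_{h\eta'}(E)$. After $d-2$ such steps $w_{h^{d-1}}(E)$ is bounded, and Langer's theorem applies.
\end{proof}

\begin{cor}\label{cor:anyd}
The open set $\cC^{d-1}(X)$ contains all complete intersection classes of codimension $d-1$, and all its compact subsets are bounding.
\end{cor}
\begin{proof}
The first claim follows from Lemma \ref{lem:strict}(1) and openness of strictness. The second follows from Lemma \ref{lem:strict}(2) and Corollary \ref{cor:bounding}.
\end{proof}

\section{Unbounded families}\label{sec:unbounded}

In this section $\alpha\in\Amp^{d-1}(X)$ is rational. A pure $d$-dimensional sheaf is \emph{balanced} if its $\alpha$-width is zero, that is, if it has $\alpha$-degree zero and no subsheaf of positive $\alpha$-degree. Such a sheaf is $(\beta,\alpha)$-semistable for every $\beta$. Direct sums of balanced sheaves are balanced, and so are their subsheaves with quotient of dimension at most $d-2$.

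\begin{lem}\label{lem:balanced}
Let $\nu:Z\to X$ be the normalisation of a $d$-dimensional subvariety. There is a torsion-free sheaf $R$ of rank two on $Z$ with $\nu_*R$ balanced.
\end{lem}
\begin{proof}
For a Weil divisor $D$ on $Z$ put $\deg D=\alpha\cdot\nu_*D$. These numbers form a group $u\Z$ with $u>0$. Riemann--Roch on the smooth locus gives $\deg_\alpha(\nu_*F)=\deg c_1(F)-\frac12\rk(F)\deg K_Z$. Saturated subsheaves of $\nu_*F$ are determined by their generic stalks, and so are $\cO_Z$-modules. If $\frac12\deg K_Z=\deg D$ for some $D$, take $R=\cO_Z(D)^2$.

Otherwise choose $D$ with $\deg D-\frac12\deg K_Z=u/2$, and a reflexive sheaf $M$ of rank one with $\deg c_1(M)=-u$. We use the Serre construction. For $l\gg0$ let $\sigma_1,\sigma_2$ be general sections of $\cO_Z(l)$, with common zero scheme $B$. Let $z$ be a generic point of $B$; it is a smooth point of $Z$. Let $\tau$ be a section generating $M(2l)$ at $z$. The cokernel $R_0$ of
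\[
(\sigma_2,-\sigma_1,\tau):\cO_Z(-2l)\to\cO_Z(-l)^2\oplus M
\]
is an extension $0\to M\to R_0\to I_B\to0$. It is not split, because $R_0$ is free at $z$. As $M$ is reflexive, it is not split outside any closed set of codimension two either. So a rank one subsheaf $F\subset R_0$ either lies in $M$, or maps injectively to $\cO_Z$ and vanishes along a divisor. In both cases $\deg c_1(F)\le-u$. Thus $R=(R_0\otimes\cO_Z(D))/\text{torsion}$ works.
\end{proof}

The next lemma lets us prescribe all lower Chern classes up to bounded error.

\begin{lem}\label{lem:quotients}
Let $0\le e\le d-2$ and let $M_m\to\infty$ be real numbers. Let $v_m=\sum_{j\le e}v_{m,j}$ with $v_{m,j}\in N_j(X)$. Suppose that $v_{m,e}/M_m$ tends to a big class and that $v_{m,e-i}=o(M_m^{i+1})$ for $i\ge1$. Then there are a balanced sheaf $R$ and quotients $R\to T_m$ of dimension at most $e$ such that $\theta(T_m)-v_m$ is bounded.
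\end{lem}
\begin{proof}
We use two kinds of quotients. Every subvariety of dimension less than $d$ lies in a $d$-dimensional one, hence in the support of a sheaf given by Lemma \ref{lem:balanced}.

First let $V$ be a subvariety of dimension $e$, with ideal $I$, contained in the support of such a sheaf $R_V$. We claim that for all large integers $a$ there is a quotient $Q_{V,a}$ of $R_V$, supported on $V$, with
\begin{equation}\label{eq:Q}
\theta_e(Q_{V,a})=a[V],\qquad\theta_{e-i}(Q_{V,a})=O(a^{1+i/2}).
\end{equation}
On the blow-up of $X$ along $V$ there is a $d$-dimensional sheaf $\widetilde R$ such that, for $l\gg0$, the tautological twist $\widetilde R(l)$ has direct image $I^lR_V$ and no higher direct images. By Riemann--Roch \cite[Theorem 18.2]{Fu}, $\theta_{d-j}(R_V/I^lR_V)=O(l^j)$. The length $\ell(l)$ of $R_V/I^lR_V$ at the generic point of $V$ is eventually a polynomial of degree $d-e\ge2$. Choose $l$ with $\ell(l)\le a<\ell(l+1)$. For a fixed $b$, the $\cO_V$-module $I^lR_V/I^{l+1}R_V$ is globally generated after twisting by $\cO(bl)$. So it contains a sum of $\ell(l+1)-a$ copies of $\cO_V(-bl)$. Let $Q_{V,a}$ be the quotient of $R_V/I^{l+1}R_V$ by this sum. Then $\theta_{e-i}(Q_{V,a})=O(l^{d-e+i})$, which gives \eqref{eq:Q}.

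Next let $B$ be an integral linear section of $X$ of dimension $e+1$. Some balanced sheaf has a quotient $P$ which is torsion-free of rank $\rho>0$ on $B$. Let $P_l$ be the cokernel of multiplication $P(-l)\to P$ by a non-zero section of $\cO_B(l)$. From $\theta(P_l)=(1-\exp(-lh))\theta(P)$ we get
\begin{equation}\label{eq:P}
\theta_e(P_l)=l\rho h^{n-e},\quad\theta_{e-1}(P_l)=-\tfrac12l^2\rho h^{n-e+1}+O(l),\quad\theta_{e-i}(P_l)=O(l^{i+1}).
\end{equation}

We now argue by induction on $e$. For small $\varepsilon>0$ we can write
\[
\lim v_{m,e}/M_m=\varepsilon\rho h^{n-e}+\sum_jb_j[V_j],
\]
where all $b_j>0$ and the subvarieties $V_j$ span $N_e(X)$. Put $l=\lfloor\varepsilon M_m\rfloor$. There are integers $a_j\sim b_jM_m$ such that $T'_m=P_l\oplus\bigoplus_jQ_{V_j,a_j}$ satisfies $\theta_e(T'_m)=v_{m,e}+O(1)$. The $T'_m$ are quotients of one balanced sheaf, so we are done if $e=0$.

Otherwise let $v'_m$ be the part of $v_m-\theta(T'_m)$ of dimension less than $e$. By \eqref{eq:Q} and \eqref{eq:P}, $v'_{m,e-1}/M_m^2$ tends to the big class $\frac12\varepsilon^2\rho h^{n-e+1}$. For $i\ge1$ we have $v'_{m,e-1-i}=O(M_m^{i+2})=o(M_m^{2(i+1)})$. Apply the induction hypothesis to $v'_m$ and $M_m^2$, and take direct sums.
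\end{proof}

\begin{prop}\label{prop:unbounded}
Let $F_m$ be balanced sheaves, indexed by an infinite set of positive integers. Suppose that $\theta_d(F_m)$ and $\theta_{d-1}(F_m)$ are bounded, that $\theta_{d-i}(F_m)=O(m^i)$ for all $i$, and that $\theta_{d-2}(F_m)/m^2$ tends to a big class. Then there is a $\gamma$ such that $\UB(\{(\beta,\alpha)\},\gamma)$ fails for every $\beta$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:quotients} with $e=d-2$, $M_m=m^2$ and $v_{m,j}=\theta_j(F_m)$. The sheaves $E_m=F_m\oplus\ker(R\to T_m)$ are balanced and $\theta(E_m)$ is bounded. So infinitely many of them have the same class $\gamma$. If these formed a bounded family, so would their direct summands $F_m$. But $\theta_{d-2}(F_m)$ tends to infinity.
\end{proof}

We will take the $F_m$ to be direct images of powers of line bundles. To control them we make the line bundles relatively ample.

\begin{lem}\label{lem:relample}
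Let $f:Y\to X$ be a birational test variety, $Z$ the normalisation of $f(Y)$, and $L$ a $\Q$-Cartier divisor on $Y$. There are birational test varieties $f_j:Y_j\to Z\to X$ and $f_j$-ample $\Q$-Cartier divisors $P_j$ such that $f_{j*}P_j=f_*L$ and $f_{j*}(P_j^2)-f_*(L^2)$ tends to an effective class.
\end{lem}
\begin{proof}
Replacing $Y$ by a higher model, we may assume that it is normal, so that there is a birational map $g:Y\to Z$. By resolution of two-dimensional schemes \cite{Li2}, applied at finitely many points of codimension two, we may also assume that $Y$ is regular over an open set $Z^\circ\subset Z$ whose complement has codimension at least three. Classes of cycles of dimension $d-1$ or $d-2$ on $Z$ can be computed on any such open set.

Only finitely many points $z\in Z$ of codimension two have a one-dimensional fibre. The intersection form on the components of such a fibre is negative definite \cite[Lemma 14.1]{Li1}. Hence over $Z^\circ$ there are $\Q$-divisors $D,D'$, supported on the closures of these components, such that $L+D$ has degree zero and $D'$ has positive degree on each component. Then
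\[
g_*\big((L+D)^2\big)-g_*(L^2)=-g_*(D^2)
\]
is effective. Since ampleness on fibres is an open condition, $L_j=L+D+D'/j$ is relatively ample over an open set $Z_j^\circ\subset Z^\circ$ whose complement has codimension at least three. For $l$ sufficiently divisible, the part of $Y$ over $Z_j^\circ$ is the blow-up of the fractional ideal $g_*\cO(lL_j)$, with tautological bundle $\cO(lL_j)$. Extend this ideal to a coherent fractional ideal $J$ on $Z$. Take $Y_j=\Proj\bigoplus_iJ^i$, and let $P_j$ be the tautological class divided by $l$.
\end{proof}

\begin{thm}\label{thm:necessary}
Let $d\ge2$, and let $\alpha\in\Amp^{d-1}(X)$ be rational. If $\UB(\{(h^d,\alpha)\},\gamma)$ holds for all $\gamma$, then there is a non-zero nef class $\eta\in N^{d-2}(X)$ satisfying \eqref{eq:Hodge} on all birational test varieties.
\end{thm}
\begin{proof}
Let $\Gamma\subset N_{d-2}(X)$ be the convex cone generated by the classes $f_*(L^2)$, where $f$ is a birational test variety and $L\alpha=0$. If $\Gamma$ contains no big class, a hyperplane separating it from the big cone gives $\eta$.

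Suppose instead that a finite sum $\sum_if_{i*}(L_i^2)$ of such classes is big. Since $\alpha$ is rational, we may take the $L_i$ rational. Apply Lemma \ref{lem:relample} to each $L_i$ and each $-L_i$, and clear denominators. We obtain finitely many birational test varieties $\phi_j:Y_j\to Z_j\to X$, with $Z_j$ the normalisation of the image, and $\phi_j$-ample line bundles $P_j$ such that
\[
P_j\alpha=0,\qquad\sum_j\phi_{j*}P_j=0,\qquad\sum_j\phi_{j*}(P_j^2)\ \text{ is big}.
\]
Let $R_j$ be the pull-back to $Y_j$, modulo torsion, of the sheaf on $Z_j$ given by Lemma \ref{lem:balanced}. Put
\[
F_m=\bigoplus_j\phi_{j*}(R_j\otimes P_j^{m}).
\]
Outside codimension two in $Z_j$, the $j$-th summand is the twist of a balanced sheaf by a divisor of $\alpha$-degree zero. So $F_m$ is balanced. For $m\gg0$ the higher direct images vanish, and \cite[Theorem 18.2]{Fu} gives
\[
\theta(F_m)=\sum_j\phi_{j*}\big(\exp(mP_j)\cap\tau(R_j)\big),
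\]
where the homology Todd class $\tau(R_j)$ is $2[Y_j]$ plus terms of lower dimension. Thus $F_m$ satisfies the hypotheses of Proposition \ref{prop:unbounded}, a contradiction.
\end{proof}

\section{The case of three-dimensional support}

Theorem \ref{thm:necessary} produces a nef class and a weak inequality, whereas Corollary \ref{cor:bounding} needs a complete intersection class and a strict one. For $d=3$ a fixed point argument closes this gap.

\begin{prop}\label{prop:fixed}
Let $d=3$ and let $\alpha$ be an interior point of $\cH^2(X)$. For each $r<\infty$ there is an ample divisor class $A$ such that $(\alpha,A)$ is $r$-strict.
\end{prop}
\begin{proof}
Let $\Sigma$ be the compact convex set of nef divisor classes $H$ with $Hh^{n-1}=1$. Choose $s>0$ such that $\alpha-shH\in\cH^2(X)$ for all $H\in\Sigma$. The correspondence
\[
H\longmapsto\{H'\in\Sigma\mid(\alpha-shH,H')\text{ is a Hodge pair}\}
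\]
has non-empty convex values and, by \eqref{eq:Hodge2}, a closed graph. By Kakutani's fixed point theorem there is an $H\in\Sigma$ such that $(\alpha',H)$ is a Hodge pair, where $\alpha'=\alpha-shH$.

\medskip\noindent\textbf{Claim 1.} $Hh\cdot S>0$ for every irreducible surface $S\subset X$.

Otherwise $H$ is numerically trivial on $S$. Let $Y_0\supset S$ be an irreducible threefold whose class is proportional to $h^{n-3}$: take $X$ itself if $n=3$, and otherwise the reduction of a general complete intersection of large degree through $S$. Let $Y$ be the blow-up of $Y_0$ along $S$, with exceptional Cartier divisor $L$. On $Y$ we have $\br{h^2H}>0$ and $\br{L^2H}=\br{LhH}=0$. The push-forward of $L$ is a positive multiple of $[S]$, so $\br{L\alpha'}>0$. This contradicts \eqref{eq:Hodge2} for the pair $(\alpha',H)$.

\medskip\noindent\textbf{Claim 2.} $\br{H^2h}>0$ on every test variety.

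By Claim 1 we have $\br{Hh^2}>0$, and hence $\br{H\alpha'}>0$ because $\alpha'$ is ample. Taking $L=H$ in \eqref{eq:Hodge2} gives $0\le\br{H^3}\le2t\br{H^2h}-t^2\br{Hh^2}$ with $t>0$. The claim follows.

\medskip
Subvarieties of degree at most $r$ have only finitely many numerical classes. So $\br{H^2h}\ge c>0$ on all test varieties of degree at most $r$. On these, \eqref{eq:changeA} gives $q_{h,H}\ge c_1q$, and therefore
\[
\br{L^2h}\le C\br{LhH}^2-c_1q(L).
\]
If $\br{L\alpha}=0$, then \eqref{eq:gain} gives $\br{L^2H}\le-c_2\br{LhH}^2$. Thus for $0<\varepsilon\le c_2/C$ the ample class $A=H+\varepsilon h$ satisfies $\br{L^2A}\le-\varepsilon c_1q(L)$.
\end{proof}

\begin{thm}\label{thm:criterion}
Suppose that $d=3$ or $\dim N^{d-2}(X)=1$, and let $U\subset\Amp^{d-1}(X)$ be open. Conditions \textup{(1)--(3)} of Theorem \ref{thm:A} are equivalent. They hold if and only if every compact subset of $U$ is bounding.
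\end{thm}
\begin{proof}
If every compact subset of $U$ is bounding then (1) holds, and (1) implies (2).

Under our hypothesis every nef class in $N^{d-2}(X)$ is a multiple of a product of nef divisor classes. So by Theorem \ref{thm:necessary} and Lemma \ref{lem:birational}, condition (2) places every rational point of $U$ in $\cH^{d-1}(X)$. As this set is closed, (3) follows.

Assume (3) and let $\alpha\in U$. If $d=3$, Proposition \ref{prop:fixed} verifies the hypothesis of Corollary \ref{cor:bounding}. If $\dim N^{d-2}(X)=1$, then $(\alpha-sh^{d-1},h^{d-2})$ is a Hodge pair for small $s>0$, and Lemma \ref{lem:strict}(2) verifies it. So every compact subset of $U$ is bounding.
\end{proof}

\section{Dependence on the characteristic in higher dimension}

In characteristic zero Corollary \ref{cor:anyd} can be transported along smooth fibrations. The following applies, for instance, to the Segre class $s_{d-1}$ of any ample vector bundle.

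\begin{prop}\label{prop:push}
Let $\pi:W\to X$ be smooth and projective with connected fibres of dimension $e$, and let $A\in\Amp^1(W)$. Then $\alpha=\pi_*(A^{d+e-1})$ has an open neighbourhood $U\subset\cH^{d-1}(X)$. If $\car(k)=0$, one can choose $U$ so that all its compact subsets are bounding.
\end{prop}
\begin{proof}
The map $\pi^*$ is injective on numerical classes and preserves pseudoeffectivity. So $\pi_*$ is surjective and sends ample classes to ample classes. Apply Lemma \ref{lem:strict} on $W$, with $d+e$ in place of $d$. It gives a compact neighbourhood $\widetilde K$ of $A^{d+e-1}$ whose members form $\infty$-strict pairs with $A^{d+e-2}$. Let $U$ be the image under $\pi_*$ of the interior of $\widetilde K$. If $Y$ is a test variety for $X$, then $Y\times_XW$ is one for $W$. So by the projection formula each class in $U$ forms a Hodge pair with $\pi_*(A^{d+e-2})$.

Now let $\car(k)=0$. Let $E$ be pure of class $\gamma$ with $w_{\pi_*\delta}(E)\le a$ for some $\delta\in\widetilde K$. Then $\pi^*E$ is pure of fixed class. Since $\theta(\pi^*F)=\td(T_{W/X})\pi^*\theta(F)$, the difference $\deg_\delta(\pi^*F)-\deg_{\pi_*\delta}(F)$ is bounded for $F\subset E$.

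Choose an ample divisor $B$ with $T_{W/X}(B)$ globally generated. Consider the Harder--Narasimhan filtration of $\pi^*E$ for the slope $\deg_\delta/\deg_{\delta B}$, which exists by \cite[Section 2]{MPT}. Let $F'$ be its first step after which the slope drops by more than $1$, or $F'=\pi^*E$ if there is none. Then $\Hom(F'(-B),\pi^*E/F')=0$, and hence
\[
\Hom(T_{W/X}\otimes F',\pi^*E/F')=0 .
\]
In characteristic zero this vanishing implies that $F'=\pi^*F$ for some $F\subset E$ \cite[Proposition 1.11]{Fl}. So the slope of $F'$ is bounded above. The filtration has bounded length, so the maximal slope of $\pi^*E$ is bounded above too. Thus $w_\delta(\pi^*E)$ is bounded. By Corollary \ref{cor:bounding} on $W$, the sheaves $\pi^*E$ form a bounded family. Hence so do the sheaves $E=\pi_*\pi^*E$.
\end{proof}

Let $d\ge4$, and let $X$ be the Grassmannian with tautological sequence $0\to S\to\cO^{2d-1}\to Q\to0$, where $\rk Q=d-1$. Let $\pi:W\to X$ be the bundle of lines in $S$, so that $W\subset X\times\P^{2d-2}$, and let $\zeta$ be the hyperplane class of the second factor. Put
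\[
\alpha_\varepsilon=\pi_*\big((\zeta+\varepsilon c_1(Q))^{2d-2}\big)\in N^{d-1}(X).
\]

\begin{thm}\label{thm:Grass}
There is a rational $\varepsilon>0$, independent of $k$, such that $\alpha=\alpha_\varepsilon$ has the properties listed in Theorem \ref{thm:C}.
\end{thm}
\begin{proof}
Properties (1) and (2) hold for all $\varepsilon>0$ by Proposition \ref{prop:push}. The class $\alpha_0$ is that of the zero locus of a section of $Q$, so $\alpha_0=c_{d-1}(Q)$. Recall that a class in $N_{d-2}(X)$ is big if and only if it is positive on the Schur classes $s_\lambda(Q)$ for all partitions $\lambda$ of $d-2$. Here $s_{(1^{d-2})}(Q)=c_{d-2}(Q)$. We construct a big class from two smooth $d$-dimensional subvarieties.

Let $\mathbb G$ be the Grassmannian with tautological sequence $0\to S_0\to\cO^4\to Q_0\to0$, where $\rk Q_0=2$. Write $z_i$ for the hyperplane classes of factors $\P^1$. Embed $Y_0=\mathbb G\times(\P^1)^{d-4}$ in $X$ so that
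\[
Q|_{Y_0}=Q_0\oplus\cO(z_1)\oplus\dots\oplus\cO(z_{d-4})\oplus\cO .
\]
Put $B_0=\ch_2(\End S_0)\cap[Y_0]=(c_1(S_0)^2-4c_2(S_0))\cap[Y_0]$. The class $c_{d-2}(Q)|_{Y_0}=c_2(Q_0)z_1\cdots z_{d-4}$ is that of a plane on which $S_0\cong\cO\oplus\cO(-1)$. Hence
\[
c_{d-2}(Q)\cdot B_0=1 .
\]

Embed $Y_1=\P^2\times(\P^1)^{d-2}$ in $X$ so that
\[
Q|_{Y_1}=\cO(x)\oplus\cO(z_1)\oplus\dots\oplus\cO(z_{d-2}),
\]
where $x$ is the hyperplane class of $\P^2$. On $Y_1$ we have $\alpha_0x=1$ and $\alpha_0z_i=0$. So for small $\varepsilon$ there is a unique class $L_\varepsilon=z_1+z_2-t_\varepsilon x$ with $L_\varepsilon\alpha_\varepsilon=0$, and $t_\varepsilon\to0$. Put $B_1(\varepsilon)=L_\varepsilon^2\cap[Y_1]$. Then $s_\lambda(Q)\cdot B_1(0)$ is twice the coefficient of $x^2z_3\cdots z_{d-2}$ in $s_\lambda(x,z_1,\dots,z_{d-2})$. This coefficient is the Kostka number $K_{\lambda,(2,1^{d-4})}$. It is zero for $\lambda=(1^{d-2})$. It is positive for all other $\lambda$, since these dominate $(2,1^{d-4})$.

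It follows that $B_0+vB_1(0)$ is big for a large integer $v$. Fix such a $v$ and a rational $\varepsilon>0$ for which $B_0+vB_1(\varepsilon)$ is still big. These choices depend only on intersection numbers which are the same for all $k$.

Now let $\car(k)=p>0$. For $m=p^j$ let $V_m$ be the $j$-th Frobenius pull-back of $\End S_0$ on $Y_0$, so that $\ch_i(V_m)=m^i\ch_i(\End S_0)$. The bundle $V_m$ is trivial on the factors $\P^1$. It is also trivial on the conics in $\mathbb G$ on which $S_0\cong\cO(-1)^2$. Restricting a subsheaf $F\subset V_m$ to general translates of these curves shows that $-c_1(F)$ is a non-negative combination of $c_1(Q_0)$ and the $z_i$. So $\alpha c_1(F)\le0$. The canonical bundle of $Y_0$ has a square root $\kappa$, and $\theta_{d-1}(F\otimes\kappa)=c_1(F)\cap[Y_0]$. Thus $V_m\otimes\kappa$ is balanced, with $\theta_{d-1}=0$.

Choose $l>0$ such that $lL_\varepsilon$ is the class of a line bundle $L$. Let $R$ be a balanced sheaf of rank two on $Y_1$, as in Lemma \ref{lem:balanced}. The sheaves
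\[
F_m=(V_m\otimes\kappa)^{\oplus2l^2}\oplus\big(R\otimes(L^m\oplus L^{-m})\big)^{\oplus v}
\]
are balanced, with $\theta_d$ and $\theta_{d-1}$ constant and $\theta_{d-i}=O(m^i)$. Moreover $\theta_{d-2}(F_m)/m^2$ tends to the big class $2l^2(B_0+vB_1(\varepsilon))$. Property (3) follows from Proposition \ref{prop:unbounded}.
\end{proof}

\section{Applications}\label{sec:appl}

For torsion-free sheaves on a threefold, the criterion depends only on the cubic intersection form and the ample cone. Following \cite{GRT}, put
\[
C^+(X)=\{AD\mid A\in\Amp^1(X),\ D\in N^1(X),\ AD^2>0,\ A^2D>0\}.
\]

\begin{cor}\label{cor:threefold}
Let $n=d=3$. In any characteristic, $C^+(X)\cap\Amp^2(X)$ is the largest open set $U\subset\Amp^2(X)$ such that $\UB(K,\gamma)$ holds for all compact $K\subset\Amp^3(X)\times U$ and all $\gamma$.
\end{cor}
\begin{proof}
For $A$ ample the form $L\mapsto L^2A$ on $N^1(X)$ is non-degenerate with exactly one positive eigenvalue. So $\alpha\in\Amp^2(X)$ lies in $C^+(X)$ if and only if this form is negative definite on $\alpha^\perp$ for some ample $A$. This condition is open. It holds at interior points of $\cH^2(X)$, by Proposition \ref{prop:fixed} applied to the test variety $X$. Conversely it implies that $(\alpha,A)$ is a Hodge pair, by the proof of Lemma \ref{lem:birational} with $Y_0=X$ and $M=f_*L/\deg f$. Now apply Theorem \ref{thm:criterion}.
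\end{proof}

\begin{ex}
The criterion is a real restriction even on very simple varieties. Let $X=\P^2\times\P^2$, $d=3$ and $\alpha=ax^2+bxy+cy^2$ with $a,b,c>0$, where $x,y$ are the hyperplane classes. Suppose that $(\alpha,ux+vy)$ is a Hodge pair. Testing with $L=ax-by$ on $\P^2\times\P^1$ gives $av\le2bu$. By symmetry $cu\le2bv$, so $ac\le4b^2$. Thus for every rational $\alpha$ with $ac>4b^2$ the semistable three-dimensional sheaves of some class $\gamma$ are unbounded.
\end{ex}

Finally, M\'egy, Pavel and Toma \cite{MPT} define semistability for systems $(\alpha_d,\dots,\alpha_0)$ of ample classes by means of the polynomial $\sum_i\deg_{\alpha_i}(E)m^i/i!$. Their results on moduli spaces and walls, recalled in \cite[Section 6]{PRT1}, assume boundedness. That assumption holds when $\alpha_{d-1}$ stays in a bounding set, which gives the following.

\begin{cor}
Let $U=\cC^{d-1}(X)$, or let $U$ be the interior of $\cH^2(X)$ if $d=3$. Let $\gamma$ be a $d$-dimensional class and $K$ a compact set of systems of ample classes with $\alpha_{d-1}\in U$. Then the variation of semistability in the class $\gamma$ over $K$ is governed by finitely many walls defined by rational bilinear forms. If $\car(k)=0$, then for each system in $K$ the stack of semistable sheaves of class $\gamma$ has a proper good moduli space.
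\end{cor}

For every $d$ this covers the systems $(\omega^d,\dots,\omega,1)$ with $\omega$ in a compact set of real ample classes. In particular $\omega$ may run along the straight segment joining two polarisations.

\end{document}
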